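# A short proof of existence for the spectral drop problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buttazzo and Velichkov proved that every decreasing, γ-lower semicontinuous shape functional has a minimizer of prescribed volume in a container with Neumann walls. We give a short proof. We take a weak* limit of the indicator functions of a minimizing sequence $\Omega_n$ and read off from it a quasi-open set $\Omega$. The unions $\Omega_n\cup\Omega$ then γ-converge to $\Omega$. The argument needs no weak γ-convergence, capacitary measures or maximum principle, and it also proves the Buttazzo–Dal Maso theorem. We also give a short proof of the existence and boundedness theorem in exterior domains, using only $L^2$ estimates for eigenfunctions.

## 1. Results and earlier proofs

Let $D\subset\mathbb R^d$, $d\ge2$, be open, connected and uniformly Lipschitz. The case $D=\mathbb R^d$ is allowed. Integrals and norms are over $D$ unless indicated otherwise. For a quasi-open set $A\subset D$ of finite measure, put
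$$H(A)=\{u\in H^1(D): u=0\text{ quasi-everywhere on }D\setminus A\}.$$
This space encodes a Dirichlet condition on $\partial A\cap D$ and a Neumann condition on $\partial A\cap\partial D$.

If $|A|<|D|$, the *energy function* $w_A$ is the unique minimizer in $H(A)$ of
$$J(u)=\frac12\int|\nabla u|^2-\int u .$$
For such sets, $A_n$ *γ-converges* to $A$ if $w_{A_n}\to w_A$ in $L^2(D)$.

The main result of [BV1] is the following general existence theorem. It is Theorem 4.1 there; we use the arXiv numbering.

**Theorem A.** *Let $Q\subset D$ be quasi-open with $|Q|<\infty$, and let $0<m\le|Q|$ with $m<|D|$. Let $\mathcal F$ be an extended-real-valued functional on the quasi-open subsets of $Q$ such that*

1. *$\mathcal F(A)\le\liminf_n\mathcal F(A_n)$ whenever $A_n$ γ-converges to $A$;*
2. *$\mathcal F(A)\le \mathcal F(A')$ whenever $A'\subset A$.*

*Then $\mathcal F$ attains its minimum among the quasi-open sets $A\subset Q$ with $|A|=m$.*

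For bounded $D$ one may take $Q=D$. For $D=\mathbb R^d$ and $Q$ bounded and open, this is the theorem of Buttazzo and Dal Maso [BD].

The second general theorem of [BV1], Theorem 5.9, concerns the eigenvalues
$$\lambda_j(A)=\min_{\substack{S\subset H(A)\\ \dim S=j}}\ \max_{u\in S\setminus\{0\}}\frac{\int|\nabla u|^2}{\int u^2},\qquad \lambda(A)=(\lambda_1(A),\dots,\lambda_k(A)).$$
If $H(A)=\{0\}$, for instance if $A=\emptyset$, we set $\lambda_j(A)=\infty$. For $F:\mathbb R^k\to\mathbb R$ nondecreasing in each variable, we set $F(\infty,\dots,\infty)=\sup F$.

**Theorem B.** *Suppose that $\mathbb R^d\setminus D$ is bounded. Let $F:\mathbb R^k\to\mathbb R$ be locally Lipschitz and nondecreasing in each variable, and let $\Lambda>0$. Then*
$$G(A)=F(\lambda(A))+\Lambda|A|$$
*attains its minimum among the quasi-open sets $A\subset D$ of finite measure. Every minimizer is bounded, up to a set of capacity zero.*

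The empty set has to be admitted here, as constant $F$ shows. It can be optimal only if $F$ is bounded above.

### Earlier proofs

**Theorem A.** The simplest proofs I know use weak γ-convergence; see [BB], [Bt, §4.2] and [BV2]. One takes a limit $w$ of the energy functions of a minimizing sequence $\Omega_n$ and sets $\Omega=\{w>0\}$. One then proves three things:

* weak limits of functions in $H(\Omega_n)$ belong to $H(\Omega)$;
* $w\le w_\Omega$;
* the sets $\Omega_n\cup\{w_\Omega>\varepsilon_n\}$ γ-converge to $\Omega$, for a subsequence and numbers $\varepsilon_n\to0$ chosen by a diagonal argument.

The version in [BV2] avoids capacitary measures. It still needs all three steps, together with comparison principles, a resolvent approximation and Γ-compactness. In [BV1] this work is contained in Proposition 3.11, whose proof is left to the references just named.

**Theorem B.** In $\mathbb R^d$, existence for such problems is due to Bucur [Bc] and to Mazzoleni and Pratelli [MP]. The latter use a surgery on thin sections of the set; see also [BM]. The proof in [BV1] follows Bucur. It uses $L^\infty$ bounds for eigenfunctions, an estimate of eigenvalue differences by differences of torsional energy, and the Alt–Caffarelli non-degeneracy lemma for $w_A$ (see [AC], [BcV]). Recent work on mixed boundary conditions still proves boundedness by Bucur's method [Af].

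### What is new

For Theorem A we choose a different limit set, whose definition involves no differential equation (Lemma 1). It may be larger than the weak γ-limit, but it still satisfies the volume bound. With this choice the first step above takes one line, the second disappears, and the third holds with the plain union $\Omega_n\cup\Omega$. The whole proof is Section 3.

For Theorem B we keep the outline of [BV1]: pass to subsolutions, cover them by boundedly many balls, and translate the pieces. We replace the three analytic tools listed above by two cut-offs of the eigenfunctions (Lemma 4). These work in the same way in the interior and at $\partial D$.

No result from shape optimization is used in either proof. We do not treat the other topics of [BV1], namely the explicit examples, regularity, and planar convex containers.

Several ingredients are classical. Weak* limits of indicators of positivity sets occur in the existence proof of [AC]. Passing from an almost-everywhere constraint to a quasi-open set is a standard device; see [BV2]. Identity (4) is the IMS localization formula. Multiplying the first eigenfunction by a function of one coordinate goes back to Payne, Pólya and Weinberger. Cut-off competitors are used for non-degeneracy in [DFJM], and the iteration in Lemma 4 is of De Giorgi type.

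## 2. Standard facts

We use the following textbook facts about capacity (see [HP, Chapter 3]).

* Every $u\in H^1(D)$ has a quasi-continuous representative, which we always use. The set $\{u\neq0\}$ is then quasi-open.
* A sequence converging in $H^1(D)$ has a subsequence converging quasi-everywhere. Hence $H(A)$ is a closed, and so weakly closed, subspace of $H^1(D)$.
* Countable unions and finite intersections of quasi-open sets are quasi-open.
* Sets of capacity zero have measure zero. Quasi-open sets of measure zero have capacity zero.

Since $D$ is uniformly Lipschitz, there is a bounded extension operator $H^1(D)\to H^1(\mathbb R^d)$, and $W^{1,1}(D)$ embeds in $L^{d/(d-1)}(D)$ (see [AF]). We recall the usual consequences.

The embedding applied to $u^2$, together with Hölder's inequality, gives
$$\int_E u^2\le C|E|^{1/d}\|u\|_2\|u\|_{H^1}\tag{1}$$
for measurable $E\subset D$ and $u\in H^1(D)$.

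*Compactness.* If $|Q|<\infty$, then $H(Q)$ embeds compactly in $L^2(D)$. Indeed, Rellich's theorem applies on balls $B_R$ after extension, and (1) with $E=Q\setminus B_R$ controls the tails.

*Poincaré inequality.* If $|Q|<\infty$ and $m'<|D|$, then
$$\|u\|_{H^1}\le C\|\nabla u\|_2\quad\text{for all }u\in H(Q)\text{ with }|\{u\ne0\}|\le m'.\tag{2}$$
Otherwise there are such functions $u_n$ with $\|u_n\|_2=1$ and $\|\nabla u_n\|_2\to0$. By compactness and connectedness, a subsequence converges in $L^2$ and a.e. to a nonzero constant. Fatou's lemma then gives $|D|\le m'$, a contradiction.

By (2) and the Lax–Milgram lemma, $w_A$ is well defined.

The space $H(A)$ is stable under multiplication by bounded Lipschitz functions, so it is either trivial or infinite-dimensional. In the second case, compactness and the spectral theorem give $L^2$-orthonormal eigenfunctions $u_j\in H(A)$:
$$\int\nabla u_j\cdot\nabla v=\lambda_j(A)\int u_jv\qquad\text{for all }v\in H(A).\tag{3}$$

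## 3. Proof of Theorem A

**Lemma 1.** *Let $\Omega_n\subset Q\subset D$ be quasi-open, with $|Q|<\infty$. After passing to a subsequence, there is a quasi-open set $\Omega\subset Q$ with the following properties.*

*(a) $|\Omega\setminus\Omega_n|\to0$. In particular, $|\Omega|\le\liminf_n|\Omega_n|$.*

*(b) If $u_n\in H(\Omega_n\cup\Omega)$ and $u_n\rightharpoonup u$ in $H^1(D)$ along some subsequence, then $u\in H(\Omega)$.*

*Proof.* Pass to a subsequence such that $\mathbf 1_{D\setminus\Omega_n}$ converges weakly* in $L^\infty(D)$ to some $\theta\ge0$. Let
$$V=\{v\in H(Q):\theta v=0\text{ a.e.}\}.$$
Choose a sequence $(v_i)$ in $V$ that is dense for the $H^1$ norm, and put
$$\Omega=Q\cap\bigcup_i\{v_i\ne0\}.$$
This set is quasi-open, and $\theta=0$ a.e. on it. The closed space $H(\Omega)$ contains every $v_i$, so it contains $V$.

(a) Since $|\Omega|<\infty$, we have $|\Omega\setminus\Omega_n|\to\int_\Omega\theta=0$.

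(b) We have $u\in H(Q)$, and $u_n^2\to u^2$ in $L^1$ by compactness. Since $u_n$ vanishes a.e. outside $\Omega_n\cup\Omega$,
$$\int_D\theta u^2=\int_{D\setminus\Omega}\theta u^2=\lim_n\int_{D\setminus\Omega}\mathbf 1_{D\setminus\Omega_n}\,u_n^2=0 .$$
Hence $u\in V\subset H(\Omega)$. ∎

*Proof of Theorem A.* Every quasi-open $A\subset Q$ with $|A|\le m$ lies in a quasi-open subset of $Q$ of measure exactly $m$, namely $A\cup(Q\cap B_r)$ for a suitable $r\in[0,\infty]$. In particular, admissible sets exist.

Let $\Omega_n$ be a minimizing sequence. Take $\Omega$ from Lemma 1 and put $A_n=\Omega_n\cup\Omega$. By (a), $|\Omega|\le m$ and $|A_n|\to m<|D|$. So for large $n$ the functions $w_n=w_{A_n}$ are defined, and (2) applies to them with a fixed constant. Since $J(w_n)\le J(0)=0$,
$$\tfrac12\|\nabla w_n\|_2^2\le|Q|^{1/2}\|w_n\|_2 .$$
Thus $(w_n)$ is bounded in $H^1$.

Let $w$ be the weak limit of any subsequence. By (b), $w\in H(\Omega)$. Since $w_\Omega\in H(\Omega)\subset H(A_n)$, along that subsequence
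$$J(w)\le\liminf_n J(w_n)\le J(w_\Omega).$$
By uniqueness of the minimizer, $w=w_\Omega$. By compactness, $w_n\to w_\Omega$ in $L^2$, that is, $A_n$ γ-converges to $\Omega$. The two hypotheses on $\mathcal F$ now give
$$\mathcal F(\Omega)\le\liminf_n\mathcal F(A_n)\le\lim_n\mathcal F(\Omega_n).$$
Enlarging $\Omega$ to measure $m$ does not increase $\mathcal F$, and so yields a minimizer. ∎

**Remark (Robin walls).** The theorems of [BV1] are proved for Neumann walls, with the Robin case mentioned as a variant. Lemma 1 does not involve the operator, so the proof above covers this variant of Theorem A too.

Let $D$ be bounded, and replace $\int|\nabla u|^2$ in $J$ by
$$a(u)=\int|\nabla u|^2+\beta\int_{\partial D}u^2 .$$
Assume that $a(u)>0$ whenever $0<|\{u\ne0\}|\le m$. The trace is compact, so $a$ is weakly lower semicontinuous. It remains to check that $a$ is uniformly coercive on $H(A_n)$ for large $n$.

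If it is not, then along a subsequence there are $u_n\in H(A_n)$ with $\|u_n\|_{H^1}=1$, $\limsup a(u_n)\le0$ and $u_n\rightharpoonup u$. By (b), $u\in H(\Omega)$. Also $a(u)\le0$, so $u=0$. Then $u_n\to0$ in $L^2(D)$ and in $L^2(\partial D)$. This forces $a(u_n)\to1$, a contradiction.

## 4. Spectral functionals

Lemma 1 applies to eigenvalues directly, without any theorem on their γ-continuity. The first assertion below contains Corollary 4.2 of [BV1].

**Corollary 2.** *Let $Q\subset D$ be quasi-open with $|Q|<\infty$. Let $F:\mathbb R^k\to\mathbb R$ be lower semicontinuous and nondecreasing in each variable. Then $F(\lambda(A))$ attains its minimum among the quasi-open $A\subset Q$ of any given measure $m\in(0,|Q|]$. For $\Lambda\ge0$, the functional $F(\lambda(A))+\Lambda|A|$ attains its minimum among all quasi-open $A\subset Q$.*

*Proof.* Apply Lemma 1 to a minimizing sequence $\Omega_n$. We claim that
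$$\lambda_j(\Omega)\le\ell_j:=\liminf_n\lambda_j(\Omega_n).$$
We may assume $\ell_j<\infty$. Along a subsequence realizing $\ell_j$, the first $j$ eigenfunctions of $\Omega_n$ are bounded in $H^1$. Along a further subsequence they converge weakly in $H^1$ and strongly in $L^2$. Their limits are orthonormal, and lie in $H(\Omega)$ by (b). By weak lower semicontinuity, $\int|\nabla u|^2\le\ell_j\int u^2$ on the span of the limits. This proves the claim.

If $t\in\mathbb R^k$ and $t_j<\lambda_j(\Omega)$ for all $j$, the claim gives $F(t)\le F(\lambda(\Omega_n))$ for large $n$. Letting $t$ increase to $\lambda(\Omega)$, we obtain
$$F(\lambda(\Omega))\le\liminf_nF(\lambda(\Omega_n)).$$
Together with (a), this proves the second assertion. For the first, enlarge $\Omega$ to measure $m$ as before. ∎

## 5. Proof of Theorem B

In this section $D$, $F$, $\Lambda$ and $G$ are as in Theorem B. All sets $A$ are quasi-open subsets of $D$ of finite measure. For $u\in H^1(D)$ and $\chi$ bounded and Lipschitz, the product rule gives
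$$|\nabla(\chi u)|^2=\nabla u\cdot\nabla(\chi^2u)+u^2|\nabla\chi|^2.\tag{4}$$

Since $F$ need not be coercive in $\lambda_k$, we first bound $\lambda_k$ in terms of $\lambda_1$. For the Dirichlet case, compare [MP, Theorem B].

**Lemma 3.** *If $H(A)\neq\{0\}$, then $\lambda_k(A)\le\lambda_1(A)+Ck^2(1+\lambda_1(A))^2$, where $C$ depends only on $D$.*

*Proof.* Let $u=u_1$, let $\bar u\in H^1(\mathbb R^d)$ be its extension, and put
$$g(t)=\int_{D\cap\{x_1<t\}}u^2 .$$
For a.e. $t$,
$$\int_{\{x_1=t\}}\bar u^2\le2\int_{\mathbb R^d}|\bar u\,\partial_1\bar u|\le\|\bar u\|_{H^1(\mathbb R^d)}^2 .$$
So $g$ is Lipschitz with constant $L\le C(1+\lambda_1(A))$. It increases from $0$ to $1$. By Fubini's theorem and a change of variables, $\int h(g(x_1))u^2=\int_0^1h$ for every continuous $h$.

Let $\varphi$ lie in the span of the functions $\cos(i\pi s)$, $0\le i<k$, and put $v=\varphi(g(x_1))\,u\in H(A)$. Then $\int v^2=\int_0^1\varphi^2$, so these functions $v$ form a $k$-dimensional space. By (3) and (4),
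$$\int|\nabla v|^2\le\lambda_1(A)\int_0^1\varphi^2+L^2\int_0^1(\varphi')^2\le\big(\lambda_1(A)+\pi^2k^2L^2\big)\int v^2 .$$
The min–max formula gives the result. ∎

Call $A$ a *subsolution* if $G(A)\le G(A')$ for every quasi-open $A'\subset A$.

**Lemma 4.** *For every $K<\infty$ there is an integer $N$ with the following property. Every subsolution $A$ with $\lambda_k(A)\le K$ is covered, up to a set of capacity zero, by at most $N$ closed balls of radius $2$.*

*Proof.* Constants depend only on $D,F,\Lambda,k,K$. Write $\lambda_j=\lambda_j(A)$ and $\rho=u_1^2+\dots+u_k^2$, so that $\int\rho=k$. Fix $x\in\mathbb R^d$, write $B_r=B_r(x)$, and put
$$M(r)=\int_{D\cap B_r}\rho,\qquad q(r)=r^{-d-2}M(r).$$
In Steps 1 and 2, assume that $r\le1$ and $q(r)\le\frac12$. Then
$$M(r)\le r^{-2}M(r)=r^dq(r)\le\tfrac12 .$$

*Step 1: small mass implies small volume.* Let $A'=A\setminus\overline{B_{r/2}}$. Choose $0\le\chi\le1$ with $\chi=0$ on $\overline{B_{r/2}}$, $\chi=1$ outside $B_r$, and $|\nabla\chi|\le2/r$. For $j\le k$ and a unit vector $a\in\mathbb R^j$, put
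$$u=\sum_{i\le j}a_iu_i,\qquad f=\sum_{i\le j}\lambda_ia_iu_i .$$
Then $u^2\le\rho$, $|uf|\le K\rho$ and $\int uf\le\lambda_j$. Also $\chi u\in H(A')$. By (3) and (4),
$$\int|\nabla(\chi u)|^2=\int\chi^2uf+\int u^2|\nabla\chi|^2\le\lambda_j+(K+4r^{-2})M(r),$$
while $\int(\chi u)^2\ge1-M(r)\ge\frac12$. The min–max formula gives
$$\lambda_j\le\lambda_j(A')\le\frac{\lambda_j+(K+4r^{-2})M(r)}{1-M(r)}\le\lambda_j+(4K+8)\,r^dq(r).$$
So $\lambda(A)$ and $\lambda(A')$ lie in $[0,3K+4]^k$, where $F$ is Lipschitz. Since $A$ is a subsolution,
$$|A\cap B_{r/2}|\le\Lambda^{-1}\big(F(\lambda(A'))-F(\lambda(A))\big)\le Cr^dq(r).\tag{5}$$

*Step 2: small volume implies smaller mass.* Choose $0\le\eta\le1$ with $\eta=1$ on $B_{r/4}$, $\eta=0$ outside $B_{r/2}$, and $|\nabla\eta|\le4/r$. By (3) and (4),
$$\sum_{i\le k}\|\eta u_i\|_{H^1}^2=\sum_{i\le k}\int\big((1+\lambda_i)\eta^2+|\nabla\eta|^2\big)u_i^2\le Cr^dq(r).$$
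Each $\eta u_i$ vanishes a.e. outside $E=A\cap B_{r/2}$. So (1) gives $\|\eta u_i\|_2^2\le C|E|^{2/d}\|\eta u_i\|_{H^1}^2$. Summing over $i$ and using (5), we get $M(r/4)\le C\,(r^dq(r))^{1+2/d}$. Equivalently,
$$q(r/4)\le C_1\,q(r)^{1+2/d}.\tag{6}$$

*Step 3: covering.* Fix $\delta\in(0,\frac12]$ with $C_1\delta^{2/d}\le\frac12$. If $M(1)\le\delta$, then (6) gives $q(4^{-n})\le2^{-n}\delta$ by induction. By (5), $x$ is then not a point of density one of $A$. Hence every density point $x$ of $A$ satisfies
$$\int_{D\cap B_1(x)}\rho>\delta .$$
A disjoint family of open unit balls centred at density points therefore has at most $k/\delta$ members. Take a maximal such family. The concentric closed balls of radius $2$ contain all the density points. The part of $A$ outside them is quasi-open, and it has measure zero by Lebesgue's density theorem. So it has capacity zero. ∎

*Proof of Theorem B.* The infimum $I$ of $G$ is finite, since $G\ge F(0)$ and balls in $D$ have finite cost.

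*Boundedness.* A minimizer $A$ is a subsolution. If $H(A)\ne\{0\}$, apply Lemma 4 with $K=\lambda_k(A)$. If $H(A)=\{0\}$, comparison with $\emptyset$ gives $|A|=0$, so $A$ has capacity zero.

*Existence.* If $I=G(\emptyset)=\sup F$, there is nothing to prove. Otherwise choose $t$ with $F(t,\dots,t)>I$, and a minimizing sequence $Q_n$ with $G(Q_n)<F(t,\dots,t)$.

By Corollary 2, $G$ has a minimizer $A_n$ among the quasi-open subsets of $Q_n$. Each $A_n$ is a subsolution, and $G(A_n)\to I$. Monotonicity of $F$ gives $\lambda_1(A_n)<t$. By Lemma 3, $\lambda_k(A_n)$ is bounded. By Lemma 4, after discarding a set of capacity zero, $A_n$ lies in at most $N$ closed balls of radius $2$, with $N$ independent of $n$.

We now move $A_n$ into a fixed ball. Choose $R_0$ with $\mathbb R^d\setminus D\subset B_{R_0}(0)$. Consider the union of $B_{R_0}(0)$ and the open balls of radius $3$ concentric with the covering balls. Let $W_0,\dots,W_p$ be its connected components, where $B_{R_0}(0)\subset W_0$. Then $p\le N$, and each component has diameter at most $L=2R_0+6N$. Each piece $A_n\cap W_i$ is at distance at least $1$ from $\mathbb R^d\setminus W_i$.

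Leave $W_0$ in place. For $i\ge1$, translate $W_i$, together with its piece of $A_n$, so that it contains the point $3iLe_1$. The components remain disjoint, and those with $i\ge1$ lie in $D$ both before and after the translation. Call the resulting set $A_n'$. Then
$$A_n'\subset Q:=D\cap B_{(3N+2)L}(0),\qquad |A_n'|=|A_n| .$$

Multiplication by the cut-offs $\min\{1,\operatorname{dist}(\cdot,\mathbb R^d\setminus W_i)\}$ splits each $u\in H(A_n)$ into its parts on the pieces. The same holds for $A_n'$. Translating these parts gives a linear bijection $H(A_n)\to H(A_n')$ that preserves $\int u^2$ and $\int|\nabla u|^2$. Hence $G(A_n')=G(A_n)\to I$.

By Corollary 2, $G$ has a minimizer among the quasi-open subsets of $Q$. Its cost is at most $G(A_n')$ for every $n$, so it equals $I$. ∎
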